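\documentclass{amsart}
\usepackage{amssymb}

\def\N{\mathbb N}
\def\Z{\mathbb Z}
\def\Q{\mathbb Q}
\def\R{\mathbb R}
\def\C{\mathbb C}
\def\K{\mathbb K}
\def\LL{\mathbb L}
\def\HH{\mathcal H}
\def\OO{\mathcal O}
\def\CC{\mathcal C}
\newcommand{\Ran}{\R_{\rm an}}
\newcommand{\Pf}{\mathcal P(\Ran)}
\newcommand{\eps}{\varepsilon}
\newcommand{\g}{\gamma}
\newcommand{\pa}{\partial}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{claim}[theorem]{Claim}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\begin{document}

\title{Gradient trajectories which are not Pfaffian}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Convergent trajectories of analytic gradients in the plane are definable in the Pfaffian closure of $\Ran$. We prove that this fails in every higher dimension. We give explicit polynomials on $\R^3$ with a strict local minimum such that no trajectory tending to this minimum is definable in the Pfaffian closure, except those contained in one plane. The obstruction comes from the nonlinear Stokes phenomenon. The same method shows that transition maps of planar polynomial saddle-nodes need not be definable in the Pfaffian closure of $\Ran$.
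\end{abstract}

\maketitle

\section{Introduction.}

Let $f$ be a real analytic function near $0\in\R^n$, and let
\begin{equation}\label{G}\tag{$G_f$}
\dot q=-\nabla f(q)
\end{equation}
be its gradient system for the Euclidean metric. By a \emph{trajectory} of \eqref{G} we mean the image of a nonconstant solution $q:[0,+\infty)\to\R^n$ which tends to $0$. This article deals with the class of tame sets to which such curves belong.

K. Kurdyka, T. Mostowski and A. Parusi\'nski \cite{KMP} proved that a trajectory has a tangent at $0$. The stronger conjecture of R. Moussu and K. Kurdyka, that it does not oscillate with respect to subanalytic sets, was proved by F. Sanz \cite{San} for $n=3$ and nonzero Hessian, and is the subject of the recent preprint of Y. Ding \cite{Din} in general. In the plane more is true. A non-oscillating planar trajectory is ultimately the graph of a solution of a scalar equation, so it falls under the theory of Khovanskii and Moussu--Roche \cite{MoR}. V. Grandjean and F. Sanz \cite{GS} showed that gradient trajectories on isolated surface singularities are sub-Pfaffian as well. This raises the question whether \emph{every gradient trajectory is Pfaffian}, which would give both non-oscillation and o-minimality.

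We take the word in a wide sense. Let $\Ran$ be the structure of globally subanalytic sets and let $\Pf$ be its Pfaffian closure, built by P. Speissegger \cite{Spe} by repeatedly adjoining Rolle leaves of definable one-forms. The structure $\Pf$ is o-minimal. It defines the exponential, all sub-Pfaffian sets, and the solutions of scalar equations $y'=F(x,y)$ with $F$ of class $C^1$ and definable in it.

\begin{definition}
A trajectory is \emph{Pfaffian} if $q([T,+\infty))$ is definable in $\Pf$ for some $T$. A germ of a map at $0^+$ is \emph{Pfaffian} if it has a representative definable in $\Pf$.
\end{definition}

To our knowledge, no gradient trajectory was known not to be Pfaffian. Our main result answers the question in the negative, in the smallest possible dimension.

\begin{theorem}\label{th:main}
For $\eps\in\R$, let
\[
f_\eps(x,y_1,y_2)=x^4\big(1+\eps(y_1+y_1y_2+y_1^2y_2)\big)+3y_1^2+4y_2^2 .
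\]
For all $\eps$ outside a closed discrete subset of $\R$, in particular for all small $\eps\ne0$, no trajectory of $(G_{f_\eps})$ outside the plane $x=0$ is Pfaffian.
\end{theorem}

The origin is a strict local minimum and an isolated critical point of $f_\eps$. So the conclusion concerns almost every initial condition near $0$. Adding squares of new variables gives the same statement in every dimension $n\ge3$.

J. Freitag \cite{Fre} and J. Freitag, L. Jimenez and J. Nagloo \cite{FJN} use differential algebra to prove that certain functions belong to no polynomial Pfaffian chain. Those obstructions hold on every interval. They cannot apply over $\Ran$, where each compact arc of a trajectory is already definable. Our obstruction is located at the limit point, in a system of the form
\begin{equation}\label{S}\tag{$S$}
s^2\frac{dy}{ds}=\Lambda y+g(s,y),\qquad y\in\R^m,\quad \Lambda=\operatorname{diag}(\lambda_1,\dots,\lambda_m),
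\end{equation}
where the components of $g$ belong to the ideal $(s^2)+(y)^2$ of $\R\{s,y\}$. In Section \ref{sec:stokes}, we recall how its Stokes phenomenon is encoded by polynomial vector fields $Y_w$, $w\in\Z\setminus\{0\}$. Four of them suffice for the following criterion.

\begin{theorem}\label{th:crit}
Suppose that $\lambda=(3,4)$ and that $Y_{-3}$, $Y_{-1}$, $Y_1$, $Y_2$ are nonzero. Then no solution of \eqref{S} which tends to $0$ as $s\to0^+$ is Pfaffian.
\end{theorem}

In Section \ref{sec:der}, we turn the fields $Y_w$ into derivations which detect independence with respect to subanalytic functions. They are a version of the alien derivations of J. \'Ecalle \cite{Eca}, constructed directly. The use of the Stokes phenomenon to exclude analytic relations between tails of divergent series is due to J.-P. Rolin, F. Sanz and R. Sch\"afke \cite{RSS}. The passage from such tails to subanalytic relations appears in the work of O. Le Gal, M. Matusinski and F. Sanz \cite[Section 5]{LMS}.

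Section \ref{sec:proof} contains the proof of Theorem \ref{th:crit}. From a theorem of J.-M. Lion and P. Speissegger \cite{LS}, we deduce that a Pfaffian solution would lie on an invariant surface whose Taylor coefficients are subanalytic functions of finitely many germs. The derivations show that there is no such surface. This scheme is close to G. Casale's proof of the irreducibility of the first Painlev\'e equation \cite{Cas}. Theorem \ref{th:main} follows in Section \ref{sec:grad}.

Finally, in Section \ref{sec:dulac}, we exhibit a planar polynomial saddle-node whose transition map is not Pfaffian (Theorem \ref{th:dulac}). Hence the structure generated by transition maps at elementary singularities, whose o-minimality is asked for in \cite[Question 32]{Spe2}, is not a reduct of $\Pf$.

\section{The Stokes algebra of a saddle-node.}\label{sec:stokes}

Throughout, either $m=2$ and $\lambda=(3,4)$, or $m=1$ and $\lambda=-1$. We write $\pa_\nu=\pa/\pa z_\nu$ and $E=\sum\lambda_\nu z_\nu\pa_\nu$. The \emph{weight} of $z^k\pa_\nu$, or of the monomial $z^k$ in the $\nu$-th component of a map, is the integer $w=k\cdot\lambda-\lambda_\nu$. There are finitely many monomials of each weight, and only the $z_\nu\pa_\nu$ have weight $0$.

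\subsection{Sectorial linearization.}

Put $\zeta=1/s$ and
\[
U^\pm=\{s\,:\ \pm\operatorname{Im}\zeta+|\operatorname{Re}\zeta|>R\}.
\]
The next statement is classical (see \cite{HKM,MR} for $m=1$). We include the proof because we need the dependence on a parameter.

\begin{proposition}\label{prop:lin}
For large $R$ and a small polydisc $\mathbb D$ centered at $0$, there are bounded holomorphic maps $\Phi^\pm:U^\pm\times\mathbb D\to\C^m$ such that
\begin{equation}\label{eq:conj}
s^2\pa_s\Phi^\pm+E\Phi^\pm=\Lambda\Phi^\pm+g(s,\Phi^\pm),
\end{equation}
$\Phi^\pm(s,0)=O(s^2)$, $\pa_z\Phi^\pm(s,0)=\mathrm{Id}+O(s)$ and $\|\pa_z\Phi^\pm-\mathrm{Id}\|\le1/2$. If $g$ is uniformly bounded on a fixed polydisc and holomorphic in a complex parameter, then $R$ and $\mathbb D$ can be chosen uniformly, and $\Phi^\pm$ are holomorphic in the parameter.
\end{proposition}

\begin{proof}
For a function $h$ of $\zeta$ on $U^\pm$, set
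\begin{equation}\label{eq:T}
T_wh(\zeta)=\int_\zeta^{\zeta+e^{\pm i\theta}\infty}e^{-w(\eta-\zeta)}h(\eta)\,d\eta,
\end{equation}
with $\theta=\pi/4$, $\pi/2$ or $3\pi/4$ according as $w>0$, $w=0$ or $w<0$. These rays stay in $U^\pm$, and $(w-\pa_\zeta)T_wh=h$.

If $w\ne0$, then $T_w$ has norm at most $\sqrt2$ on bounded functions. It is also bounded for the norm $\sup|\zeta^2h|$, because $|\zeta/\eta|\le1+|\eta-\zeta|$ when $|\eta|\ge1$. On vertical rays, $|\eta|\ge c(|\zeta|+|\eta-\zeta|)$, so $\sup|\zeta T_0h|\le C\sup|\zeta^2h|$. These bounds are uniform for large $R$.

Let $T$ act on a map, expanded in powers of $z$, by $T_w$ on the coefficients of weight $w$. It suffices to solve $\Phi=z+T[g(s,\Phi)]$. Write $\Phi=\varphi+(\mathrm{Id}+P)z+\chi$, with $\chi$ of order at least $2$ in $z$. The equation splits into
\[
\varphi=T[g(s,\varphi)],\qquad Pz=T[B(\mathrm{Id}+P)z],\qquad
\chi=T\big[B\chi+Q(s,(\mathrm{Id}+P)z+\chi)\big],
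\]
where $B=\pa_yg(s,\varphi)$ and $Q(s,v)=g(s,\varphi+v)-g(s,\varphi)-Bv$.

For the norm $\sup|\zeta^2\varphi|$, the first right-hand side is bounded at $\varphi=0$ and has Lipschitz constant $O(R^{-2})$ on any fixed ball. We get $\varphi=O(s^2)$, hence $B=O(s^2)$. The second equation is then a contraction of ratio $O(R^{-1})$ for the uniform norm, and $P=O(s)$. For the third, use the submultiplicative norm $\sum_k\rho^{|k|}\sup|\chi_k|$. The right-hand side is $O(\rho^2)$ at $\chi=0$ and has Lipschitz constant $O(R^{-2}+\rho)$ on the ball of radius $\rho$. For small $\rho$, it has a fixed point of norm $O(\rho^2)$. Cauchy's inequalities give the bound on $\pa_z\Phi$ in the polydisc of radius $\rho/2$. The three iterations converge uniformly in the parameter.
\end{proof}

By uniqueness of the fixed points, increasing $R$ or shrinking $\mathbb D$ only restricts $\Phi^\pm$. After increasing $R$, the maps $\Phi^\pm(s,\cdot)$ are injective and their images contain a fixed neighborhood of $0$. By \eqref{eq:conj}, they conjugate $s^2z'=\Lambda z$ to \eqref{S}.

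\subsection{Stokes fields.}

The set $U^+\cap U^-$ has two components $V_\varsigma$, where $\varsigma=\pm1$ is the sign of $\operatorname{Re}s$. On $V_\varsigma$ we use the exponentially small variable $t=e^{-\varsigma/s}$.

For $s\in V_\varsigma$ and small $z$, the map $\Phi^+(s,\cdot)^{-1}\circ\Phi^-(s,\cdot)$ is bounded and preserves the system $s^2z'=\Lambda z$. So each of its coefficients of weight $w$ is a constant multiple of $e^{w\zeta}$. The constant vanishes if $\varsigma w>0$, by boundedness. It is $1$ if $w=0$, as one sees by letting $s\to0$. Thus
\begin{equation}\label{eq:stokes}
\Phi^-(s,z)=\Phi^+\big(s,S^\varsigma(t,z)\big),\qquad S^\varsigma(t,z)=z+\sum_{n\ge1}t^nS_{-\varsigma n}(z),
\end{equation}
where $S_w$ is a polynomial map of weight $w$. The map $S^\varsigma$ is bounded and $t$ takes all small nonzero values, so $S^\varsigma$ is holomorphic near $(0,0)$.

Substitution of $S^\varsigma$ is an automorphism of $\C[z][[t]]$, equal to the identity modulo $t$. Its logarithm is a derivation:
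\begin{equation}\label{eq:log}
h\big(S^\varsigma(t,z)\big)=\exp\Big(\sum_{n\ge1}t^nY_{-\varsigma n}\Big)h,
\end{equation}
where $Y_w$ is a polynomial vector field of weight $w$.

\begin{definition}
The \emph{Stokes algebra} $\mathfrak g$ of \eqref{S} is the complex Lie algebra generated by the $Y_w$. It is graded by the weight.
\end{definition}

\begin{lemma}\label{lem:first}
Let $g=g_\eps$ depend holomorphically on $\eps$ as in Proposition \ref{prop:lin}, with $g_0=0$. Suppose that $z^k\pa_\nu$ has weight $w\neq0$ and that the coefficient of $y^k$ in the $\nu$-th component of $\pa_\eps g|_{\eps=0}$ is $\kappa s^2$, with $\kappa\in\C$. Then the coefficient of $z^k\pa_\nu$ in $Y_w$ is holomorphic in $\eps$ and equals $-2\pi i|w|\kappa\eps+O(\eps^2)$.
\end{lemma}

\begin{proof}
Holomorphy follows from Proposition \ref{prop:lin}. For $\eps=0$ we have $\Phi^\pm=z$, so all the $S_w$ are $O(\eps)$, and $Y_w=S_w+O(\eps^2)$. Moreover $\pa_\eps\Phi^\pm=T[\pa_\eps g(s,z)]$ at $\eps=0$. Choose a large real $\zeta$ with $w\zeta<0$. By \eqref{eq:stokes} and \eqref{eq:T}, the derivative at $0$ of our coefficient is
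\[
\kappa\Big(\int_\zeta^{\zeta+e^{-i\theta}\infty}-\int_\zeta^{\zeta+e^{i\theta}\infty}\Big)e^{-w\eta}\frac{d\eta}{\eta^2}.
\]
The contour has index $\operatorname{sign}(w)$ around $0$, and the residue is $-w$.
\end{proof}

\begin{lemma}\label{lem:lie}
Under the hypothesis of Theorem \ref{th:crit}, $\mathfrak g$ contains $z_1^n\pa_2$ and $z_2^n\pa_1$ for all $n\ge0$.
\end{lemma}

\begin{proof}
The only monomial fields of weights $-3,-1,1,2$ are $\pa_1$, $z_1\pa_2$, $z_2\pa_1$, $z_1^2\pa_2$ respectively. So they belong to $\mathfrak g$, as do $\pa_2=[\pa_1,z_1\pa_2]$ and the algebra $\mathfrak{sl}_2$ of traceless linear fields. Let $H_d$ be the space of Hamiltonian fields of binary forms of degree $d$. It is an irreducible $\mathfrak{sl}_2$-module, so $H_3\subset\mathfrak g$. If $H_d\subset\mathfrak g$ with $d\ge3$, then $\mathfrak g$ contains the nonzero element $[z_1^2\pa_2,z_2^{d-1}\pa_1]$ of $H_{d+1}$. Hence it contains $H_{d+1}$.
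\end{proof}

\section{Derivations compatible with subanalytic functions.}\label{sec:der}

\subsection{Analytic relations.}

Let $\CC$ be the algebra of germs at $s=0$ of pairs $h=(h^+,h^-)$ of the following kind. The functions $h^\pm$ are bounded and holomorphic on sectors of opening greater than $\pi$ bisected by $\arg\zeta=\pm\pi/2$, and $h^+-h^-=O(e^{-c/|s|})$ on the intersection, for some $c>0$.

We use two classical facts \cite{Lod}. By the Ramis--Sibuya theorem, $h^+$ and $h^-$ have a common asymptotic expansion $\hat h\in\C[[s]]$, of Gevrey order one. By Watson's lemma, $\hat h=0$ implies $h^+=h^-=0$. If $J_l$ denotes truncation after degree $l$, the tails $(h-J_l\hat h)/s^l$ belong to $\CC$ and tend to $0$.

\begin{definition}\label{def:family}
A \emph{Stokes family} consists of countably many elements $\varphi_j\in\CC$ and of derivations $D_w$, $w\in\Z\setminus\{0\}$, of the polynomial ring $\C[u]$ in corresponding variables $u_j$, with the following property. For $\varsigma=\pm1$, write $\exp(\sum_{n\ge1}t^nD_{-\varsigma n})=\sum_{n\ge0}t^nP_n$. Then, as $s\to0$ on the half-axis $\varsigma s>0$ and with $t=e^{-1/|s|}$,
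\begin{equation}\label{eq:family}
\varphi_j^-=\sum_{n\le N}t^n\,(P_nu_j)(\varphi^+)+O(t^{N+1})\qquad\text{for all }j,N.
\end{equation}
\end{definition}

Fix such a family, and let $\mathfrak d$ be the Lie algebra generated by the $D_w$. Let $\OO$ be the ring of functions
\begin{equation}\label{eq:O}
A(s,u)=s^{-N}G(s,v),\qquad v_j=(u_j-J_l\hat\varphi_j)/s^l,
\end{equation}
where $N,l\in\N$ and $G$ is a convergent complex power series in finitely many variables. We identify two such functions if they agree after increasing $l$. The ring $\OO$ contains $\C[u]$ and is stable under the $\pa/\pa u_j$. So each $D\in\mathfrak d$ acts on $\OO$ as a vector field, with $Ds=0$.

For $A$ as in \eqref{eq:O}, the pair $s^NA(s,\varphi^\pm)$ belongs to $\CC$. Hence either both $A(s,\varphi^\pm)$ vanish identically, or both are equivalent to a monomial $cs^n$ with $c\ne0$ and $n\in\Z$. Let $I\subset\OO$ be the ideal defined by the first alternative.

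\begin{lemma}\label{lem:ideal}
Every $D\in\mathfrak d$ maps $I$ into $I$.
\end{lemma}

\begin{proof}
Fix $\varsigma$ and $A\in I$. The series $\sum t^nP_nA$ is the Taylor expansion in $t$ of $A(s,\sum t^nP_nu)$. On the segment from $\varphi^+(s)$ to $\varphi^-(s)$, each derivative of $A$ is bounded by a power of $1/|s|$. So \eqref{eq:family} and Taylor's formula give, on the half-axis $\varsigma s>0$,
\[
0=A(s,\varphi^-)=\sum_{n\le N}t^n(P_nA)(s,\varphi^+)+O\big(t^{N+1}|s|^{-C_N}\big).
\]
If $P_nA\in I$ for $n<N$, this shows that $(P_NA)(s,\varphi^+)$ is exponentially small, so $P_NA\in I$. By induction, all the $P_n$ preserve $I$. So do the coefficients $D_{-\varsigma n}$ of $\log\sum t^nP_n$, and therefore their brackets.
\end{proof}

We identify $\K_1=\OO/I$ with the ring of germs at $0^+$ of the functions $A(s,\varphi^+)$. Each $D\in\mathfrak d$ induces a derivation $\delta_D$ of $\K_1$. Put
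\[
\K=\bigcup_{q\ge1}\ \bigoplus_{j=0}^{q-1}s^{j/q}\K_1 .
\]
The sums are direct since the leading exponents differ modulo $\Z$. We extend $\delta_D$ to $\K$ by $\delta_D(s^{1/q})=0$.

We call a ring of germs \emph{analytically closed} if it contains $H(b)$ for every convergent complex power series $H$ and every tuple $b$ of its elements tending to $0$. A derivation $\delta$ on it \emph{satisfies the chain rule} if $\delta H(b)=\sum_j(\pa_jH)(b)\,\delta b_j$ for all such $H,b$.

\begin{lemma}\label{lem:K}
$\K$ is an analytically closed field, and each $\delta_D$ satisfies the chain rule.
\end{lemma}

\begin{proof}
We first show that a bounded element of $\K_1$ has a representation \eqref{eq:O} with $N=0$. Replacing $l$ by $l+N$ amounts to a substitution $v=p(s)+s^Nv'$, with $p$ polynomial and $p(0)=0$. Then $A=s^{-N}G(s,p(s))+G'(s,v')$ with $G'$ convergent. If $A(s,\varphi^+)$ is bounded, the first term has no pole.

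If $\sum_{j<q}s^{j/q}b_j\in\K$ tends to $0$, then all the $b_j$ are bounded. So this element is the value at $u=\varphi^+$ of a convergent series $G(s^{1/q},v)$ with $G(0)=0$. Conversely, the value of any such series belongs to $\K$, as we see by grouping the powers of $s^{1/q}$ modulo $q$, and $\delta_D$ acts on it as the vector field $D$. Composition of convergent series now gives analytic closedness and the chain rule. Finally, a nonzero element of $\K$ has the form $cs^r(1+b)$ with $b\to0$, so it is invertible.
\end{proof}

\subsection{Adjoining an exponential.}

From now on $s>0$ and $\tau=e^{-1/s}$. Let $\LL$ be the set of germs at $0^+$ of sums
\begin{equation}\label{eq:L}
h=\tau^r\sum_{j\ge0}b_j(s)\,\tau^{j/q},\qquad r\in\Q,\quad q\ge1,
\end{equation}
where the $b_j$ are analytic on a common interval $(0,a)$ with $a<1$, have their germs in $\K$, and satisfy $|b_j(s)|\le s^{-C(j+1)}$ there for some $C$. This set is a ring.

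If all the germs $b_j$ are zero, then $h=0$, by analytic continuation on $(0,a)$. Otherwise $h$ is equivalent to its first nonzero term. So \eqref{eq:L} embeds $\LL$ in the field of formal Puiseux series $\widehat\LL=\bigcup_q\K((\tau^{1/q}))$. We let $\delta_D$ act on $\widehat\LL$ coefficientwise.

\begin{definition}
An \emph{admissible derivation} is a map $\Delta:\LL\to\widehat\LL$ which is a finite $\widehat\LL$-linear combination of the $\delta_D$, $D\in\mathfrak d$. In particular $\Delta$ vanishes on $\C$, $s$ and $\tau$.
\end{definition}

\begin{lemma}\label{lem:L}
$\LL$ is an analytically closed field, and admissible derivations satisfy the chain rule.
\end{lemma}

\begin{proof}
A tuple $h$ in $\LL$ tending to $0$ can be written $B(s,\tau^{1/q})$, where $B(s,t)=\sum_{j\ge0} b_j(s)t^j$ and $b_0\to0$. For large $C'$ and small $s$, we have $|B(s,t)-b_0(s)|\le s$ on the complex disc $|t|\le s^{C'}$. So $H(B(s,t))$ is holomorphic and uniformly bounded on this disc, and Cauchy's inequalities give the bounds required in \eqref{eq:L}. Its Taylor coefficients in $t$ are polynomials in the $b_j$ and in the derivatives of $H$ at $b_0$. They are analytic on a common interval and belong to $\K$ by Lemma \ref{lem:K}, which also gives the chain rule coefficientwise. A nonzero element of $\LL$ has the form $cs^r\tau^{r'}(1+h)$ with $h\in\LL$ tending to $0$, so it is invertible.
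\end{proof}

Let $\HH$ be the Hardy field of real Pfaffian germs at $0^+$. In what follows, \emph{subanalytic} means definable in $\Ran$. For $A\subset\HH$, let $\operatorname{cl}(A)$ be the set of values of subanalytic functions at tuples from $A$. By o-minimality, $\operatorname{cl}$ is a pregeometry on $\HH$, and the words \emph{independent} and \emph{rank} refer to it. The rank of a tuple $b$ is the least dimension of a subanalytic set which contains $b(s)$ for small $s$.

\begin{proposition}\label{prop:kernel}
If $A\subset\HH\cap\LL$ and an admissible derivation $\Delta$ vanishes on $A$, then $\operatorname{cl}(A)\subset\LL$ and $\Delta$ vanishes on $\operatorname{cl}(A)$.
\end{proposition}

\begin{proof}
By \cite[Corollary 2.15]{DMM}, a subanalytic function is piecewise given by terms built from real constants, field operations, roots and restricted analytic functions. A tuple from $\HH$ ultimately stays in one piece. So it suffices to show that the field $F=\HH\cap\ker\Delta$ is stable under the last two operations.

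If $h\in F$ is positive, its positive $n$-th root belongs to $\LL$ by the binomial series, and to $\ker\Delta$ by the Leibniz rule. Let $H$ be analytic near the cube $[-1,1]^n$, and replaced by $0$ outside the cube. Let $h\in F^n$. Either $h(s)$ is ultimately outside the cube and $H(h)=0$, or it is ultimately inside and has a limit $c$. In the second case, apply Lemma \ref{lem:L} to $h-c$ and the Taylor series of $H$ at $c$.
\end{proof}

\section{Proof of Theorem \ref{th:crit}.}\label{sec:proof}

\subsection{Preliminary properties.}

We use the following consequence of \cite[Main Theorem and Corollary 1]{LS}, which applies because $\Ran$ has analytic cell decomposition. \emph{Every set definable in $\Pf$ is a finite union of coordinate projections of sets $A\cap W_k$}, where:
\begin{itemize}
\item $A$ is subanalytic;
\item $M$ is a subanalytic $C^2$ manifold, with subanalytic $C^1$ distributions $TM=d_0\supset d_1\supset\dots\supset d_k$, where $d_j$ has codimension $j$;
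\item $M=W_0\supset W_1\supset\dots\supset W_k$, and $W_j$ is an embedded integral manifold of $d_j$, that is, $T_pW_j=d_j(p)$ for $p\in W_j$.
\end{itemize}
The $W_j$ are nested Rolle leaves, but we do not need the Rolle property. The $d_j$ are not assumed to be integrable.

\begin{lemma}\label{lem:flag}
Let $\g\in\HH^m$. There are a subanalytic analytic manifold $N\subset\R^n$, a coordinate projection $\pi=(s,y):N\to\R^{1+m}$, a germ of a curve $b\in\HH^n$ in $N$, and integrable distributions $TN=e_0\supset\dots\supset e_k$, analytic and subanalytic, such that:
\begin{enumerate}
\item $\pi(b(s))=(s,\g(s))$, and $b$ has rank $\dim N$;
\item $e_{j+1}$ has codimension at most one in $e_j$;
\item $b$ is tangent to $e_k$, and $\pi$ maps the germ at $b(s)$ of the leaf of $e_k$ into the graph of $\g$.
\end{enumerate}
\end{lemma}

\begin{proof}
Apply the description above to the graph of $\g$. By o-minimality and definable choice, there is $b\in\HH^n$ with values in one of the sets $A\cap W_k$ and with $\pi(b(s))=(s,\g(s))$. Let $N\subset A\cap M$ be a subanalytic analytic cell of least dimension which ultimately contains $b$.

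A subanalytic condition which holds along $b$ holds on an open subanalytic part of $N$ ultimately containing $b$, since the boundary in $N$ of the corresponding set has smaller dimension. We refer to this as \emph{shrinking} $N$. After shrinking, the distributions $e_j=d_j\cap TN$ are analytic and of constant dimension. Then (1) and (2) hold.

Two local sections of $e_j$ extend to $C^1$ sections of $d_j$. The extensions are tangent to $N$, and to $W_j$, which is $C^2$ since its Gauss map is $C^1$. So their bracket at $b(s)$ belongs to $e_j$. Involutivity at a point is a subanalytic condition. Hence $e_j$ is integrable after shrinking $N$.

The curve $b$ lies in $N\cap W_k$, so it is tangent to $e_k$. Near $b(s)$, choose coordinates $(u,v)$ on $M$ in which $d_k$ is given by $dv=L(u,v)du$ and $W_k$ by $v=h(u)$. If a curve $(u(t),v(t))$ is tangent to $d_k$, then $v(t)$ and $h(u(t))$ solve the same locally Lipschitz differential equation. So such a curve stays locally in $W_k$ if it starts there. Thus the germ at $b(s)$ of the leaf of $e_k$ lies in $A\cap W_k$, which gives (3).
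\end{proof}

\begin{corollary}\label{cor:rank}
For $h\in\HH$, the set $\{s,h,h',h'',\dots\}$ has finite rank.
\end{corollary}

\begin{proof}
Apply Lemma \ref{lem:flag} to $h$. After shrinking $N$, there is an analytic and subanalytic section $X$ of $e_k$ with $Xs=1$. By (3), $h^{(n)}=(X^ny)(b)\in\operatorname{cl}(b)$.
\end{proof}

\begin{proposition}\label{prop:surface}
Let $m=2$, and let $\g$ be a Pfaffian solution of \eqref{S} tending to $0$, with $s,\g_1,\g_2$ independent. Then, up to exchanging the roles of $y_1$ and $y_2$, there is a germ of an invariant analytic surface along the graph of $\g$ over some interval $(0,a)$, given by
\begin{equation}\label{eq:surface}
y_2-\g_2(s)=\sum_{n\ge1}a_n(s)\,(y_1-\g_1(s))^n,
\end{equation}
such that $a_n\in\HH$ for all $n$ and $\{a_n:n\ge1\}$ has finite rank.
\end{proposition}

\begin{proof}
Apply Lemma \ref{lem:flag}, and let $\xi=\pa_s+s^{-2}(\Lambda y+g)\pa_y$. This field is subanalytic on a small box with $s>0$. By (3), $d\pi(e_k)=\R\xi$ along $b$. Shrink $N$ so that this holds everywhere, and so that $d\pi$ has constant rank $r_j$ on each $e_j$. Then $r_k=1$, while $r_0=\dim\pi(N)=3$ by independence. By (2), $r_j=2$ for some $j$.

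The plane $d\pi(e_j)$ contains $\xi$. After shrinking $N$, and possibly exchanging $y_1$ and $y_2$, the forms $ds,dy_1$ are independent on it. By the constant rank theorem, the germ at $p\in N$ of the leaf of $e_j$ projects onto a germ of an analytic surface $y_2=h_p(s,y_1)$, tangent to $\xi$. Since $b$ stays in one leaf, the germs $h_{b(s)}$ are analytic continuations of one another. They define \eqref{eq:surface}.

Let $X$ be the section of $e_j$ of least norm with $Xs=0$ and $Xy_1=1$. It is analytic and subanalytic. On the leaf through $p$ we have $X^ny_2=\pa_{y_1}^nh_p(s,y_1)$. Therefore $a_n=(X^ny_2)(b)/n!$ belongs to $\operatorname{cl}(b)$ for every $n$.
\end{proof}

\subsection{The proof.}

Assume the hypothesis of Theorem \ref{th:crit}. Write $\Phi^\pm=\sum_k\varphi_k^\pm(s)z^k$, and let $U=\sum_ku_kz^k$, where each $u_k$ is a pair of variables. For a polynomial vector field $Y$ in $z$, let $Y^\sharp$ be the derivation of $\C[u]$ which maps $u_k$ to the coefficient of $z^k$ in $YU$. Then $Y^\sharp U=YU$ and $[X^\sharp,Y^\sharp]=[Y,X]^\sharp$.

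The map $(t,z)\mapsto\Phi^+(s,S^\varsigma(t,z))$ is holomorphic and bounded on a fixed polydisc, uniformly in $s$. So \eqref{eq:stokes}, \eqref{eq:log} and Cauchy's inequalities show that the components of the $\varphi_k$, with $D_w=Y_w^\sharp$, form a Stokes family. We use the fields $\K$ and $\LL$ attached to it. For $Y\in\mathfrak g$ we obtain a derivation $\delta_Y:=\delta_{Y^\sharp}$, and coefficientwise
\begin{equation}\label{eq:bridge}
\delta_Y\Phi^+=Y\Phi^+ .
\end{equation}
This is a form of \'Ecalle's bridge equation.

Suppose that $\g$ is a Pfaffian solution of \eqref{S} which tends to $0$. Put
\[
\Psi(s,c)=\Phi^+(s,\tau^3c_1,\tau^4c_2),\qquad c\in\C^2.
\]
Each $\Psi(\cdot,c)$ is a complex solution of \eqref{S}, and $\g=\Psi(\cdot,c^0)$ for some $c^0$. By Cauchy's bounds on the $\varphi_k^+$, all the Taylor coefficients of $\Psi$ at $c=c^0$ belong to $\LL$. The matrix $\pa_c\Psi(s,c^0)$ is invertible.

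If $Y\in\mathfrak g$ has weight $w$, set $\Delta_Y=\tau^{-w}\delta_Y$. Extend this definition linearly to $\mathfrak g$. The $\Delta_Y$ are admissible, and \eqref{eq:bridge} becomes an identity between Taylor series at $c^0$,
\begin{equation}\label{eq:Delta}
\Delta_Y\Psi=Y\Psi,
\end{equation}
where $Y$ is now written in the variables $c$.

\begin{claim}
The germs $s,\g_1,\g_2$ are independent.
\end{claim}

\begin{proof}
By Lemma \ref{lem:lie}, $\pa_1,\pa_2\in\mathfrak g$. By \eqref{eq:Delta}, the matrix $(\Delta_{\pa_\nu}\g_\mu)$ is $\pa_c\Psi(s,c^0)$. So, for $\mu=1,2$, some admissible derivation vanishes on $s$ and $\g_{3-\mu}$ but not on $\g_\mu$. Since $s$ is not constant, the claim follows from Proposition \ref{prop:kernel}.
\end{proof}

Proposition \ref{prop:surface} thus provides an invariant surface \eqref{eq:surface}. The rest of the argument is symmetric in $y_1,y_2$. By invariance, the pull-back by $\Psi(s,\cdot)$ of the slice of this surface at $s$ is a germ of a curve at $c^0$ which does not depend on $s$. Parameterize it by $c(\sigma)\in\C\{\sigma\}^2$, with $c(0)=c^0$ and $c'(0)\neq0$. Then
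\[
P=(P_1,P_2):=\Psi(s,c(\sigma))-\g(s)\in\sigma\LL[[\sigma]]^2
\]
satisfies
\begin{equation}\label{eq:P}
P_2=\sum_{n\ge1}a_nP_1^n .
\end{equation}
The vector $P'(0)=\pa_c\Psi(s,c^0)c'(0)$ is nonzero and proportional to $(1,a_1)$. So $P_1'(0)\ne0$, and \eqref{eq:P} shows by induction that $a_n\in\LL$ for all $n$.

\begin{claim}\label{cla:indep}
For every $l\ge1$, $a_l\notin\operatorname{cl}(a_1,\dots,a_{l-1})$.
\end{claim}

\begin{proof}
Choose $\nu$ with $c_\nu'(0)\ne0$. By Lemma \ref{lem:lie}, the field $Y=(c_\nu-c^0_\nu)^l\pa_{3-\nu}$ belongs to $\mathfrak g$. Let $\Delta=\Delta_Y$ and $v=\pa_{3-\nu}\Psi(s,c^0)$. From \eqref{eq:Delta} we get $\Delta\g=0$ and
\[
\Delta P=c_\nu'(0)^l\,\sigma^l\,v+O(\sigma^{l+1}).
\]
Applying $\Delta$ to \eqref{eq:P} gives
\[
\sum_{n\ge1}(\Delta a_n)P_1^n=\Delta P_2-\Big(\sum_{n\ge1}na_nP_1^{n-1}\Big)\Delta P_1
=c_\nu'(0)^l(v_2-a_1v_1)\,\sigma^l+O(\sigma^{l+1}).
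\]
The vectors $\pa_{3-\nu}$ and $c'(0)$ are linearly independent, hence so are their images $v$ and $P'(0)$. Thus $v_2-a_1v_1\ne0$. As $P_1$ has order one in $\sigma$, we obtain $\Delta a_n=0$ for $n<l$ and $\Delta a_l\neq0$. Proposition \ref{prop:kernel} gives the claim.
\end{proof}

By Claim \ref{cla:indep}, the set $\{a_n:n\ge1\}$ has infinite rank. This contradicts Proposition \ref{prop:surface}, and Theorem \ref{th:crit} is proved. \qed

\section{Application to gradient trajectories.}\label{sec:grad}

\begin{proof}[Proof of Theorem \ref{th:main}]
Let $p=y_1+y_1y_2+y_1^2y_2$ and $\Lambda=\operatorname{diag}(3,4)$. The gradient system is
\[
\dot x=-4x^3(1+\eps p),\qquad \dot y=-2\Lambda y-\eps x^4\nabla p .
\]
The plane $x=0$ is invariant. On a trajectory outside it, $s=4x^2$ satisfies $\dot s=-2s^2(1+\eps p)$, so $s$ ultimately decreases to $0$. As a function of $s$, the component $y$ is then a solution of \eqref{S} tending to $0$, with
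\[
g_\eps=\frac{\Lambda y+\eps s^2\nabla p/32}{1+\eps p}-\Lambda y .
\]
The components of $g_\eps$ lie in $(s^2)+(y)^2$. If the trajectory is Pfaffian, so is this solution.

We have $g_0=0$ and
\[
\pa_\eps g_\eps|_{\eps=0}=\frac{s^2}{32}\big(1+y_2+2y_1y_2,\ y_1+y_1^2\big)-p\cdot(3y_1,4y_2).
\]
The monomials $1$ and $y_2$ in the first component, and $y_1$ and $y_1^2$ in the second, all have coefficient $s^2/32$. Their weights are $-3,1,-1,2$. By Lemma \ref{lem:first}, on any disc $|\eps|<M$ the corresponding coefficients of $Y_{-3},Y_1,Y_{-1},Y_2$ are holomorphic, with a simple zero at $\eps=0$. Hence their product has finitely many zeros in $[-M/2,M/2]$. Theorem \ref{th:crit} applies to all the other values in this interval, and $M$ is arbitrary.
\end{proof}

\begin{remark}
The Hessian of $f_\eps$ at $0$ has corank one, and this is optimal too. At a nondegenerate critical point, a trajectory lies in the analytic stable manifold. The restricted field has real negative eigenvalues, so it is analytically conjugate to a triangular polynomial field, by the Poincar\'e--Dulac theorem. The trajectory is therefore definable in $\R_{\rm an,exp}$.
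\end{remark}

\begin{remark}
The example is not isolated. Consider the potentials $x^4(1+u(x^2,y))+3y_1^2+4y_2^2$, with $u$ in the ideal $(X^2,y_1,y_2)$ of $\R\{X,y\}$. The substitution $s=4x^2$ again leads to a system \eqref{S}. Fix a small $\eps\neq0$. Along the line $u_t=(1-t)u+t\eps p$, the four coefficients are holomorphic in $t$ and nonzero at $t=1$. So, for any $u$, the conclusion of Theorem \ref{th:main} holds for $u_t$ when $t$ is outside a discrete set.
\end{remark}

\begin{remark}
O. Le Gal, F. Sanz and P. Speissegger \cite{LSS} prove that the solutions of a two-dimensional \emph{linear} system with o-minimal coefficients either are interlaced or generate an o-minimal structure. Linearity allows a reduction to a Riccati equation and quadratures, that is, to Pfaffian operations. No such reduction exists for nonlinear systems. Indeed, let $\Psi(\cdot,c)$ and $\Psi(\cdot,\tilde c)$ be distinct real solutions of one of the systems above. Their difference is equivalent to $\tau^3(c_1-\tilde c_1,0)$, or to $\tau^4(0,c_2-\tilde c_2)$ if $c_1=\tilde c_1$. It has a limit direction, so the solutions are not interlaced. Yet neither is Pfaffian.
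\end{remark}

\section{Transition maps of planar saddle-nodes.}\label{sec:dulac}

In the plane, each non-oscillating trajectory is Pfaffian, but the correspondence defined by a family of trajectories need not be. Consider the saddle-node
\begin{equation}\label{eq:sn}
s^2\frac{dy}{ds}=F(s,y):=-y+\eps s^2(y^2+y^3).
\end{equation}
Both axes are invariant, and they bound a hyperbolic sector in $\{s>0,\ y>0\}$. Fix small $s_0,y_0>0$. For $0<s\le s_0$ and $y$ near $y_0$, let $\Theta(s,y)$ be the value at $s_0$ of the solution through $(s,y)$. The \emph{transition map} from the transversal $y=y_0$ to the transversal $s=s_0$ is $\theta_0(s)=\Theta(s,y_0)$.

\begin{theorem}\label{th:dulac}
For all $\eps$ outside a closed discrete subset of $\R$, the germ of $\theta_0$ at $0^+$ is not Pfaffian.
\end{theorem}

\begin{proof}
Here $m=1$ and $\lambda=-1$, and $z^k\pa_z$ has weight $1-k$. By Lemma \ref{lem:first}, $Y_{-1}$ and $Y_{-2}$ are nonzero for $\eps$ outside a closed discrete set. Since $[z^2\pa_z,z^k\pa_z]=(k-2)z^{k+1}\pa_z$, the algebra $\mathfrak g$ then contains $z^k\pa_z$ for all $k\ge2$.

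Let $H^\pm(s,\cdot)$ be the inverse of $\Phi^\pm(s,\cdot)$. Write $H^\pm(s,y_0+v)=\sum_j\varphi_j^\pm(s)v^j$ and $U=\sum_ju_jv^j$. For a polynomial field $Y$ in $z$, let $Y^\flat$ be the derivation of $\C[u]$ with $Y^\flat U=(Yz)(U)$. Then $Y^\flat(h(U))=(Yh)(U)$ for $h\in\C[z]$, so $Y\mapsto Y^\flat$ is a morphism of Lie algebras. By \eqref{eq:stokes}, $H^-=S^\varsigma(t,\cdot)^{-1}\circ H^+$. Hence, by \eqref{eq:log} and Cauchy's inequalities, the $\varphi_j$ and the derivations $D_w=-Y_w^\flat$ form a Stokes family. We use the field $\LL$ attached to it.

Put $\omega=\tau H^+(s,y_0+v)=\sum_j\omega_jv^j\in\LL[[v]]$. We have $\omega_1\neq0$, and $\omega_0\neq0$ because $\Phi^+(s,0)\to0$. For $Y=z^k\pa_z$ with $k\ge2$, the admissible derivation $\tau^{k-1}\delta_{Y^\flat}$ maps $\omega$ to $\omega^k$. Taking $\LL$-linear combinations, we get for each $l\ge0$ an admissible derivation $\Delta_l$ with
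\[
\Delta_l\,\omega=\omega^2(\omega-\omega_0)^l .
\]
By the linearization, $\Theta(s,y_0+v)=\chi(\omega)$, where $\chi(z)=\Phi^+(s_0,e^{1/s_0}z)$ is a convergent series with $\chi'(0)\ne0$. Write $\Theta(s,y_0+v)=\sum_n\theta_nv^n$. By Lemma \ref{lem:L}, the $\theta_n$ belong to $\LL$ and
\[
\sum_n(\Delta_l\theta_n)v^n=\chi'(\omega)\,\omega^2(\omega-\omega_0)^l .
\]
This series has order exactly $l$ in $v$. So $\Delta_l\theta_n=0$ for $n<l$, and $\Delta_l\theta_l\ne0$.

Suppose that $\theta_0\in\HH$. The function $\Theta$ is a first integral of \eqref{eq:sn}, so $s^2\pa_s\Theta+F\pa_y\Theta=0$. Since $F(s,y_0)\neq0$, induction on $n$ shows that each $\theta_n$ is a rational function of $s$ and of the derivatives of $\theta_0$. Hence the $\theta_n$ belong to $\HH$ and form a set of finite rank, by Corollary \ref{cor:rank}. But Proposition \ref{prop:kernel} gives $\theta_l\notin\operatorname{cl}(\theta_0,\dots,\theta_{l-1})$ for all $l$, a contradiction.
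\end{proof}

\end{document}
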